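\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\del}{\partial}
\newcommand{\wt}{\widetilde}

\title[Exotic diffeomorphisms with prescribed boundary]{Every 3-manifold bounds a 4-manifold with exotic diffeomorphisms}
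\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed connected oriented 3-manifold bounds an oriented 4-manifold with an exotic diffeomorphism of infinite order. This settles a conjecture of Iida, Konno, Mukherjee and Taniguchi. We also show that every such 3-manifold has infinitely many exotic embeddings in some closed 4-manifold, and that it bounds a 4-manifold with fundamental group $\Z_2$ carrying an exotic diffeomorphism that survives any number of stabilizations.
\end{abstract}

\maketitle

\section{Introduction}

For a compact smooth 4-manifold $W$, write $\Diff(W)$ and $\Homeo(W)$ for its diffeomorphism and homeomorphism groups, and $\Diff(W,\del)$ and $\Homeo(W,\del)$ for the subgroups that fix $\del W$ pointwise. Forgetting smoothness gives homomorphisms
\begin{equation}\label{eq:maps}
\pi_0(\Diff(W))\to\pi_0(\Homeo(W)),\qquad
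\pi_0(\Diff(W,\del))\to\pi_0(\Homeo(W,\del)).
\end{equation}
Non-trivial elements of their kernels are called \emph{exotic diffeomorphisms}. Ruberman \cite{Ru98} found the first ones, on closed 4-manifolds. Iida, Konno, Mukherjee and Taniguchi predicted that they occur with any prescribed boundary.

\begin{conjecture}[{\cite[Conjecture 1.1]{IKMT}}]\label{conj}
Every closed connected oriented 3-manifold $Y$ is the boundary of a compact oriented smooth 4-manifold $W$ for which neither map in \eqref{eq:maps} is injective.
\end{conjecture}

Their main theorem \cite[Theorem 1.4]{IKMT} gives an exotic diffeomorphism of infinite order when $Y$ has the rational homology of $S^3$ or $S^1\times S^2$, but only after $Y$ is replaced by the other end of a ribbon homology cobordism. There are two obstacles to keeping $Y$ fixed:
\begin{itemize}
\item The usual gauge-theoretic arguments start from a filling of $Y$ with a non-zero relative invariant. Whether such a filling always exists is a question of Etnyre, Min and Mukherjee \cite{EMM}, which to our knowledge is open.
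\item One cannot just sum an arbitrary filling with a closed simply-connected example, because $S^2\times S^2$ summands of the filling may kill the diffeomorphism.
\end{itemize}
We prove Conjecture~\ref{conj} in two independent ways. Both use the fundamental group of $W$, and neither uses a Floer-theoretic invariant of $Y$.

\subsection{Exotic diffeomorphisms}

Our main theorem removes both the homological hypothesis and the change of boundary.

\begin{thm}\label{main}
Let $Y$ be any closed connected oriented 3-manifold, and let $m\ge1$. There exist a compact connected oriented smooth 4-manifold $W$ with $\del W=Y$ and commuting diffeomorphisms $f_1,\dots,f_m\in\Diff(W,\del)$ such that
\begin{itemize}
\item[(i)] each $f_i$ is isotopic to the identity in $\Homeo(W,\del)$, and
\item[(ii)] the classes of $f_1,\dots,f_m$ generate a subgroup $\Z^m$ of $\pi_0(\Diff(W))$.
\end{itemize}
In particular, both kernels in \eqref{eq:maps} contain $\Z^m$, and Conjecture~\ref{conj} holds.
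\end{thm}

The diffeomorphisms are detected by their action on spheres. This extends \cite[Theorem 1.6]{IKMT} to every boundary.

\begin{thm}\label{spheres}
The manifold $W$ of Theorem~\ref{main} contains a 2-sphere $E$ of square $-1$ such that the spheres $f_1^n(E)$, $n\in\Z$, are topologically ambient isotopic relative to $\del W$, while no two of them are smoothly isotopic.
\end{thm}

The idea is to choose $W$ so that a smooth isotopy of spheres lifts to a covering space in which $Y$ is unwrapped. The track of the lifted isotopy then embeds in a closed simply-connected 4-manifold, where the families Seiberg--Witten invariant applies.

\begin{rem}
The closest earlier work is by Davis, Hayden, Huang, Ruberman and Sunukjian \cite{DHHRS} and by Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite{KLMM}. They construct exotic smooth structures and exotic diffeomorphisms, respectively, on closed aspherical 4-manifolds. From them we take the idea of exhausting a cover by boundary connected sums, following Davis \cite{Da}, and re-embedding all summands but one trivially. Their reflection trick produces closed manifolds made of many chambers of both orientations. To obtain exactly one copy of $Y$ as the boundary we use relative hyperbolization \cite{DJ,DJW} instead. Our diffeomorphisms are of the type introduced in \cite{Ru98,BK}, localized by the cork theorem of Krushkal, Mukherjee, Powell and Warren \cite{KMPW}.
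\end{rem}

\subsection{Exotic codimension-1 submanifolds}

The same construction answers the question, raised in \cite[Section 7]{IKMT}, of how to embed an arbitrary 3-manifold exotically.

\begin{thm}\label{embeddings}
For every closed connected oriented 3-manifold $Y$ there exist a closed oriented smooth 4-manifold $M$ and smooth embeddings $i_n:Y\to M$, $n\in\Z$, such that
\begin{itemize}
\item[(i)] the embeddings $i_n$ are topologically ambient isotopic,
\item[(ii)] no two of the submanifolds $i_n(Y)$ are smoothly isotopic, and
\item[(iii)] the complements $M\setminus i_n(Y)$ are all diffeomorphic.
\end{itemize}
\end{thm}

\begin{rem}
In \cite{IKMT} this is proved for connected sums of elliptic 3-manifolds and for a finite list of hyperbolic ones. Exotic embeddings of other special classes of 3-manifolds appear in \cite{KMT,AR,Ya}.
\end{rem}

\subsection{Exotic diffeomorphisms and stabilizations}

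The manifolds in Theorem~\ref{main} have infinite fundamental group. Our second proof of Conjecture~\ref{conj} needs only the smallest non-trivial group. A \emph{$k$-fold stabilization} of a diffeomorphism of $W$ is obtained by smoothly isotoping it to fix a ball pointwise and then extending it by the identity to $W\#k(S^2\times S^2)$. We allow $k=0$. Let $Q=(S^2\times S^2)/\pm1$ be the quotient by the product of the antipodal maps.

\begin{thm}\label{stable}
Every closed connected oriented 3-manifold bounds a compact oriented smooth 4-manifold $W$ with $\pi_1(W)=\Z_2$ for which there is $f\in\Diff(W,\del)$ such that
\begin{itemize}
\item[(i)] $f$ is isotopic to the identity in $\Homeo(W,\del)$, and
\item[(ii)] for every $k\ge0$, no $k$-fold stabilization of $f$ is isotopic in the group $\Diff(W\#k(S^2\times S^2))$ to a $k$-fold stabilization of the identity.
\end{itemize}
The closed manifold $Q\#2K3\#2(S^2\times S^2)$ also admits such a diffeomorphism.
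\end{thm}

\begin{rem}
Orson, Powell and Randal-Williams \cite[Question 1.1]{OPRW} ask whether topologically isotopic diffeomorphisms of a closed 4-manifold are always stably smoothly isotopic. They disprove the analogous statement for pseudo-isotopy. Theorem~\ref{stable} shows that the answer to their question is also negative. For simply-connected manifolds the answer is positive (see \cite[Section 2.3]{KMPW}), so $\Z_2$ cannot be replaced by the trivial group here.

The proof is a 1-parameter analogue of Kreck's exotic non-orientable 4-manifolds \cite{Kr}. Kasprowski, Orson, Powell and Ray \cite{KOPR} used Kreck's construction to give every orientable 3-manifold a stably exotic pair of non-orientable fillings.
\end{rem}

\begin{rem}
Conjecture~\ref{conj} places no condition on $\pi_1(W)$, but the manifolds built in \cite{IKMT} are simply-connected and ours are not. We do not settle the simply-connected version; see Question~\ref{q}. We also do not claim that the diffeomorphism in Theorem~\ref{stable} has infinite order.
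\end{rem}

\textit{Organization:} Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:local} we construct a local model for the diffeomorphisms, and in Section~\ref{sec:caps} we construct the caps that close it up. Theorems~\ref{main} and~\ref{spheres} are proved in Section~\ref{sec:main}, and Theorem~\ref{embeddings} in Section~\ref{sec:emb}. Section~\ref{sec:stable} proves Theorem~\ref{stable} and is independent of Sections~\ref{sec:local}--\ref{sec:emb}.

\section{Families Seiberg--Witten invariants and isotopy theorems}\label{sec:prelim}

Manifolds, maps and isotopies are smooth unless we say otherwise, and embeddings of codimension zero preserve orientation. We write $H^\circ$ for a 4-manifold $H$ with an open ball removed, and we identify homology with cohomology by Poincar\'e duality. A \emph{negative manifold} is a closed simply-connected oriented 4-manifold with $b^+=0$. Homotopy spheres are included.

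\subsection{Families Seiberg--Witten invariants}

Let $Z$ be a closed simply-connected oriented 4-manifold with $b^+(Z)\ge3$, and let $\s$ be a Spin$^c$ structure of formal dimension $-1$. We use the following properties of the invariant $FSW(Z,\s,g)$ of an orientation-preserving diffeomorphism $g$ with $g^*\s\cong\s$.

\begin{thm}\label{fsw}\leavevmode
\begin{itemize}
\item[(i)] \textup{(\cite{Ru98,Ru01,BK})} $FSW(Z,\s,g)\in\Z_2$ is an isotopy invariant, additive under composition. For every orientation-preserving diffeomorphism $h$,
\[
FSW(Z,\s,hgh^{-1})\equiv FSW(Z,h^*\s,g)\pmod 2
\]
whenever these are defined. On diffeomorphisms acting trivially on homology, $FSW$ lifts to an additive $\Z$-valued isotopy invariant.
\item[(ii)] \textup{(\cite[Theorem 1.1]{BK})} Suppose that $Z=X\#(S^2\times S^2)$ and that $\s$ is the sum of $\s_X$ and the spin structure. If $\rho$ is a diffeomorphism of $(S^2\times S^2)^\circ$ that is the identity near the boundary and reverses the orientation of $H^+(S^2\times S^2)$, then $FSW(Z,\s,\id\#\rho)\equiv SW(X,\s_X)\pmod2$.
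\item[(iii)] \textup{(\cite[Theorem 7.1]{Ko}, \cite[Section 4.2]{IKMT})} If $Z=Z_1\#Z_2$ with $b^+(Z_1)\ge2$ and $b^+(Z_2)\ge2$, and $g$ is supported in $Z_1^\circ$ and acts trivially on homology, then $FSW(Z,\s,g)=0\in\Z$.
\end{itemize}
\end{thm}

An oriented embedded 2-sphere $S$ of square $-1$ or $2$ determines a \emph{reflection} $r_S$. This is a diffeomorphism supported in a tubular neighborhood of $S$, and it acts on homology by $x\mapsto x-2\frac{x\cdot S}{S\cdot S}[S]$. We fix one model for each square. Then the isotopy class of $r_S$ depends only on that of $S$, and $hr_Sh^{-1}$ is isotopic to $r_{h(S)}$ when $h$ preserves orientation.

\subsection{Isotopy theorems}

\begin{thm}[Perron \cite{Pe}, Quinn \cite{Qu}, Orson--Powell \cite{OP}]\label{top}
Let $C$ be a compact simply-connected 4-manifold whose boundary is a homology sphere. An element of $\Homeo(C,\del)$ that acts trivially on $H_2(C;\Z)$ is isotopic to the identity in $\Homeo(C,\del)$.
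\end{thm}

\begin{thm}[Wall \cite{Wa}]\label{wall}
If $X$ is a closed simply-connected 4-manifold with indefinite intersection form, then every automorphism of the intersection form of $X\#(S^2\times S^2)$ is induced by a diffeomorphism.
\end{thm}

\begin{thm}[Auckly--Kim--Melvin--Ruberman--Schwartz \cite{AKMRS}]\label{one}
Let $Z$ be a closed simply-connected 4-manifold. Two embedded 2-spheres in $Z$ that have simply-connected complements and represent the same non-characteristic class are isotopic in $Z\#(S^2\times S^2)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1 and the paragraph following it]{KMPW}}]\label{cork}
Let $g$ be a diffeomorphism of a closed simply-connected 4-manifold $Z$ such that $g\#\id$ is isotopic to the identity on $Z\#(S^2\times S^2)$. Then $g$ is isotopic to a diffeomorphism supported in a compact contractible submanifold that has a handle decomposition with only $0$-, $1$- and $2$-handles.
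\end{thm}

\section{Construction of a local model and a non-vanishing result}\label{sec:local}

Set
\[
X=K3\#\bCP,\qquad X'=3\CP\#20\bCP .
\]
Let $e$ be the exceptional class of $X$. The Seiberg--Witten invariant $SW(X,c)$ is odd for $c=\pm e$ and zero for all other characteristic classes $c$. The manifolds $X$ and $X'$ have isomorphic intersection forms. Since $K3\#\CP\cong4\CP\#19\bCP$, they become diffeomorphic after one stabilization (see \cite{GS} for these facts). By Theorem~\ref{wall} we can choose the identification
\[
Z:=X\#(S^2\times S^2)=X'\#(S^2\times S^2)
\]
so that $H_2(X)=H_2(X')$ in $H_2(Z)$, and so that the diagonals $\Sigma$ and $\Sigma'$ of the two $S^2\times S^2$ summands are homologous.

The diffeomorphism $r_\Sigma r_{\Sigma'}^{-1}$ acts trivially on homology. Each diagonal meets a factor sphere once, so it has simply-connected complement. The class $[\Sigma]$ is not characteristic, since $\Sigma\cdot e=0$ and $e^2=-1$. By Theorem~\ref{one}, $r_\Sigma r_{\Sigma'}^{-1}$ becomes isotopic to the identity after one stabilization. By Theorem~\ref{cork}, it is therefore isotopic to a diffeomorphism $f$ supported in the interior of a contractible 2-handlebody $C\subset Z$. By Theorem~\ref{top}, $f$ is topologically isotopic to the identity through homeomorphisms supported in $C$.

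Among the twenty standard exceptional spheres of $X'$, choose one, $E$, with $[E]\neq\pm e$. By general position we can isotope $E$ in $Z$ so that it misses the $0$- and $1$-handles of $C$ and meets the $2$-handles in parallel copies of their cocores. Let $R$ be a thin closed tubular neighborhood of $E$, and let
\[
\Theta=\del R\cong S^3 .
\]

\begin{lem}\label{nonvanishing}
Let $Z'$ be obtained from $Z$ by connected sums with finitely many negative manifolds, along balls disjoint from $C\cup E\cup\Theta$. If $f^n(E)$ is isotopic in $Z'$ to a sphere disjoint from $\Theta$, then $n=0$.
\end{lem}

\begin{proof}
Write $Z'=Z\#N$ with $N$ negative, and extend $f$ by the identity. After an isotopy we may assume that the two $S^2\times S^2$ summands miss the balls along which the sums are formed. Since $Z$ is simply-connected and not spin, its oriented frame bundle is simply-connected. By general position, so is the space of embeddings of finitely many disjoint balls in $Z$. Hence isotopic diffeomorphisms of $Z$ that fix the balls pointwise are isotopic relative to the balls. It follows that $f$ is isotopic to $r_\Sigma r_{\Sigma'}^{-1}$ on
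\[
Z'=(X\#N)\#(S^2\times S^2)=(X'\#N)\#(S^2\times S^2).
\]

By Donaldson's theorem there is a characteristic class $u\in H^2(N)$ with $u^2=-b_2(N)$. For a characteristic class $c\in H^2(X)=H^2(X')$ with $c^2=-1$, let $\s_c$ be the Spin$^c$ structure on $Z'$ with first Chern class $c+u$. Its formal dimension is $-1$. The reflections $r_\Sigma$ and $r_{\Sigma'}$ preserve $\s_c$, and each reverses $H^+$ of its own summand. By Theorem~\ref{fsw}(i) and (ii),
\begin{equation}\label{eq:fsw}
FSW(Z',\s_c,f)\equiv SW(X\#N,c+u)+SW(X'\#N,c+u)\equiv SW(X,c)\pmod2 .
\end{equation}
The last step uses the blow-up formula for a negative definite summand \cite{KMoT,Ba}, and the vanishing of $SW$ for a connected sum of two manifolds with $b^+>0$.

The class $r_E^*e=e+2(e\cdot E)[E]$ lies in $H^2(X')$. It is different from $e$ because $e\cdot E$ is odd, and it is different from $-e$ because $[E]\ne\pm e$. So \eqref{eq:fsw} and Theorem~\ref{fsw}(i) show that the integer
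\[
a=FSW(Z',\s_e,f)-FSW(Z',\s_e,r_Efr_E^{-1})
\]
is odd. The diffeomorphism $g=f^nr_Ef^{-n}r_E^{-1}=f^n(r_Efr_E^{-1})^{-n}$ satisfies
\[
FSW(Z',\s_e,g)=na\in\Z .
\]

Now suppose that $f^n(E)$ is isotopic to a sphere $E'$ disjoint from $\Theta$. Then $g$ is isotopic to $r_{E'}r_E^{-1}$. Since $E'\cdot E=-1$, the two spheres lie on the same side of $\Theta$, and we may take $r_{E'}r_E^{-1}$ to be supported on that side. The other side is a punctured copy of $3\CP\#19\bCP\#(S^2\times S^2)\#N'$, with $N'$ negative. It contains $(2\CP)^\circ$. As $b^+(Z')=4$, Theorem~\ref{fsw}(iii) applies with $Z_2=2\CP$ and gives $na=0$. Thus $n=0$.
\end{proof}

In particular $f(E)\ne E$, so $E$ meets $C$. Let $A\subset Z$ be a compact regular neighborhood of $C\cup R$. It is connected.

\begin{lem}\label{reembed}
The manifold $A$ embeds in a negative manifold $N_0$.
\end{lem}

\begin{proof}
The double $C\cup_\del(-C)$ is a homotopy sphere. Let $N_0$ be its blow-up at an interior point of $-C$. The intersection $E\cap C$ consists of disjoint properly embedded discs, oriented by $E$. Their doubles are disjoint spheres of square zero. Tube these spheres to one another and to the exceptional sphere, away from $C$ and respecting orientations. The result is a sphere $E_0\subset N_0$ of square $-1$ with $E_0\cap C=E\cap C$.

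The identity of the discs extends to an orientation-preserving diffeomorphism $E\to E_0$. The complement of the discs in $E$ is connected. So the only obstruction to extending the identity of the normal bundles over the discs to an isomorphism of the normal bundles of $E$ and $E_0$ is the difference of the Euler numbers, which is zero. Hence the identity of $C$ extends to an embedding $C\cup R\to N_0$. After smoothing corners, this embedding extends over a collar.
\end{proof}

Finally, fix a closed ball $D\subset\Int R\setminus(C\cup E)$. All interior connected sums with $A$ will be formed along $D$.

\section{Hyperbolized caps}\label{sec:caps}

A \emph{tree sum} of connected 4-manifolds is a manifold obtained from their disjoint union by connected sums and boundary connected sums whose pattern is a tree. In this section we construct, for any 3-manifold, a cap that has a cover exhausted by tree sums of collars.

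We use Gromov's cylinder hyperbolization \cite[\S3.4]{Gr}; see \cite[\S4c]{DJ} and \cite[\S7]{CD}. It turns a finite simplicial complex into a finite non-positively curved cube complex. Each vertex is replaced by a single vertex, and each $k$-simplex by an orientable $k$-manifold. Links are preserved up to PL homeomorphism, and so is orientability.

Let $L$ be a closed connected oriented 3-manifold. As in \cite{DJ,DJW}, apply the construction to a triangulated oriented 4-manifold bounded by $L$, with its boundary coned off. Keeping the component of the cone point gives the following.

\begin{thm}[Gromov, Davis--Januszkiewicz]\label{hyp}
There is a finite connected non-positively curved cube complex $P$ with a vertex $p$ such that the link of $p$ is PL homeomorphic to $L$ and $P\setminus\{p\}$ is an orientable PL 4-manifold.
\end{thm}

Let $V(L)$ be the complement in $P$ of a small open cone neighborhood of $p$. Give it the smooth structure determined by its PL structure, and orient it so that $\del V(L)=-L$. Let $\wt V(L)$ be the preimage of $V(L)$ in the universal cover $\wt P$. This is a connected covering of $V(L)$. Since the cone lifts to $\wt P$, every boundary component of $\wt V(L)$ maps diffeomorphically to $\del V(L)$.

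\begin{prop}\label{cap}
Every compact subset of $\wt V(L)$ lies in a submanifold that is a tree sum of collars of finitely many components of $\del\wt V(L)$. The sums are boundary connected sums along the inner ends of the collars.
\end{prop}

\begin{proof}
We adapt the argument of \cite{Da} to the CAT(0) cube complex $\wt P$. For a cube $c$, let $c^*$ be its dual cell in the barycentric subdivision. The dual cell $v^*$ of a vertex is the cone on $\Lk(v)$, and these cones cover $\wt P$. For distinct vertices $u$ and $v$, we have $u^*\cap v^*=c^*$ if $c$ is the smallest cube containing both, and $u^*\cap v^*=\emptyset$ if no cube contains both. An edge $\epsilon$ at $v$ is a vertex of $\Lk(v)$, and $\epsilon^*$ is its closed star in the barycentric subdivision of $\Lk(v)$.

Fix a vertex $v_0$ over $p$, and let $d$ denote edge-path distance from $v_0$. Call an edge at $v$ \emph{descending} if $d$ is smaller at its other end. We use two standard properties of CAT(0) cube complexes, which follow from the fact that the 1-skeleton is a median graph \cite{Ch}:
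\begin{itemize}
\item[(a)] On the vertices of a cube, $d$ has a unique minimum, and it exceeds its minimum value by the distance to the minimizing vertex.
\item[(b)] For $v\neq v_0$, the descending edges at $v$ span a non-empty simplex $\sigma_v$ of $\Lk(v)$.
\end{itemize}
As $\wt P$ is locally finite, we can list its vertices as $v_0,v_1,\dots$ so that $d$ is non-decreasing.

Suppose that $i<j$ and that $c$ is the smallest cube containing $v_i$ and $v_j$. Since $d(v_i)\le d(v_j)$, the vertex $v_j$ is not the minimizing vertex of $c$. By (a), some edge $\epsilon$ of $c$ at $v_j$ is descending, and $c^*\subset\epsilon^*$. Conversely, every descending edge at $v_j$ leads to an earlier vertex. Therefore
\[
v_j^*\cap\bigcup_{i<j}v_i^*=\bigcup_{\epsilon\in\sigma_{v_j}}\epsilon^* .
\]
By (b), the right-hand side is a regular neighborhood of a simplex in the closed PL 3-manifold $\Lk(v_j)$. Hence it is a PL 3-ball.

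Each $v^*\cap\wt V(L)$ is a collar of a boundary component if $v$ lies over $p$, and a 4-ball otherwise. By induction, $K_j=\wt V(L)\cap\bigcup_{i\le j}v_i^*$ is a PL manifold, obtained from $K_{j-1}$ by boundary connected sum with such a collar or ball. Sums with balls change nothing. Every compact set lies in the interior, relative to $\wt V(L)$, of some $K_j$. A PL 4-manifold has a unique smoothing up to diffeomorphism, so a slightly shrunken copy of $K_j$ is the required smooth submanifold.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Take copies $A_1,\dots,A_m$ of $A$, with the corresponding data $f_i$, $E_i$, $\Theta_i$. Form the interior connected sum
\[
B=(Y\times[0,1])\#A_1\#\cdots\#A_m,
\]
using balls in $Y\times(\frac12,1)$. Orient $Y\times[0,1]$ so that the boundary component $Y\times\{0\}$ is $Y$. Let $M$ be the closed 4-manifold obtained by gluing $V(L)$ to every boundary component $L$ of $B$. Let $W\subset M$ be obtained by gluing all of these caps except the one on $Y\times\{0\}$. Then $\del W=Y$.

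Extend each $f_i$ by the identity to $W$ and to $M$. These diffeomorphisms have disjoint supports, so they commute. Each is topologically isotopic to the identity through homeomorphisms supported in its copy of $C$.

\begin{prop}\label{key}
If $f_i^n(E_i)$ is isotopic in $M$ to a sphere disjoint from $\Theta_i$, then $n=0$.
\end{prop}

\begin{proof}
Let $S_t$ be an isotopy with $S_0=f_i^n(E_i)$ and $S_1\cap\Theta_i=\emptyset$. Since $S^2$ is simply-connected, it lifts to an isotopy in any covering space. We lift it twice.

\emph{Step 1: unwrapping the caps.} Start with one copy of $B$. To each of its boundary components $L$, glue a copy of $\wt V(L)$ along one boundary component. To every other boundary component of these copies of $\wt V(L)$, glue a new copy of $B$ along $L$, and continue in the same way. The result is a covering of $M$ assembled in the pattern of a tree.

The track of a lift of $S_t$ is compact, so it meets finitely many pieces. By Proposition~\ref{cap}, it lies in the interior of a finite tree sum $K$ of copies of $B$, each enlarged by a collar. We absorb these collars into the notation. Then $K$ is a finite tree sum of copies of $A$ and of $Y\times[0,1]$.

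\emph{Step 2: unwrapping $Y$.} Let $\wt Y$ be the universal cover of $Y$. In the same way, we build a covering of $K$ that is a tree sum of copies of $A$ and of $\wt Y\times[0,1]$. Lift the isotopy again. Its track lies in the interior of a finite tree sum $K'$ of copies of $A$ and of manifolds $Y'\times[0,1]$, where $Y'\subset\wt Y$ is a compact connected submanifold of codimension zero.

By geometrization, the universal cover of each prime summand of $Y$ is $S^3$, $S^2\times\R$ or $\R^3$. The manifold $\wt Y$ is a connected sum of copies of these along a tree. Hence each $Y'$ embeds in $S^3$, and $Y'\times[0,1]$ embeds in $S^4$.

\emph{Step 3: re-embedding.} Let $A_0$ be the copy of $A$ in $K'$ that contains the lift of $S_0$. Embed $A_0$ in $Z$ by the inclusion $A\subset Z$. Embed every other copy of $A$ in its own copy of $N_0$, using Lemma~\ref{reembed}, and every $Y'\times[0,1]$ in its own copy of $S^4$.

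These embeddings combine to embed $K'$ in a connected sum $Z'$ of the closed manifolds, formed along the same tree. Indeed, an interior connected sum is realized by summing the closed manifolds along the same balls. A boundary connected sum is realized by summing them along small balls just outside the two pieces and running the 1-handle through the neck.

The sums with $Z$ are formed along $D$ or along balls outside $A$. So $Z'$ is as in Lemma~\ref{nonvanishing}, and we have an isotopy in $Z'$ starting at $f^n(E)$. The covering projections send $\Theta\subset A_0$ onto $\Theta_i$, so the last sphere of this isotopy is disjoint from $\Theta$. Lemma~\ref{nonvanishing} gives $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have already checked (i). Suppose that $g=f_1^{n_1}\cdots f_m^{n_m}$ is isotopic to the identity in $\Diff(W)$. Then for each $i$ the sphere $g(E_i)=f_i^{n_i}(E_i)$ is isotopic to $E_i$ in $\Int W\subset M$. Since $E_i$ is disjoint from $\Theta_i$, Proposition~\ref{key} gives $n_i=0$. This proves (ii).
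\end{proof}

\begin{proof}[Proof of Theorem~\ref{spheres}]
Take $E=E_1$. The topological isotopies come from Theorem~\ref{main}(i). If $f_1^n(E)$ and $f_1^{n'}(E)$ are smoothly isotopic, then so are $f_1^{n-n'}(E)$ and $E$. Hence $n=n'$ by Proposition~\ref{key}.
\end{proof}

\section{Exotic embeddings of arbitrary 3-manifolds}\label{sec:emb}

\begin{proof}[Proof of Theorem~\ref{embeddings}]
Let $M$ be as in Section~\ref{sec:main} with $m=1$, and drop the index. The sphere $\Theta$ separates $M$. Since $D\subset R$, the side containing $E$ also contains the summand $Y\times[0,1]$ and its two caps.

In the interior of that side, let $M_1$ be the union of three pieces:
\begin{itemize}
\item $Y\times[0,\frac12]$ together with the cap on $Y\times\{0\}$,
\item a thin tubular neighborhood of $E$ that misses $D$, and
\item a thickened arc joining the first two pieces.
\end{itemize}
Then $\del M_1\cong Y\#S^3\cong Y$. Let $i_0:Y\to\del M_1$ be a diffeomorphism, and put $i_n=f^n\circ i_0$. Properties (i) and (iii) hold because $f$ is a diffeomorphism that is topologically isotopic to the identity.

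For (ii), it suffices to show that $i_n(Y)$ is isotopic to $i_0(Y)$ only if $n=0$. An ambient isotopy taking $i_n(Y)$ to $i_0(Y)$ takes $f^n(M_1)$ either to $M_1$ or to the closure of its complement. It takes $f^n(E)$ to a sphere $E'$ with $E'\cdot E=-1$. Thus $E'$ meets $E$, and the first case occurs. So $E'\subset M_1$ is disjoint from $\Theta$, and $n=0$ by Proposition~\ref{key}.
\end{proof}

\section{Proof of Theorem~\ref{stable}}\label{sec:stable}

In this section $W_0$ is a compact simply-connected spin 4-manifold bounded by the given 3-manifold (see \cite{GS}). For the closed case, take $W_0=S^4$. Set
\[
G=K3\#(S^2\times S^2),\qquad W=W_0\#Q\#G\#G .
\]
Then $\pi_1(W)=\Z_2$. We write $T_g$ for the mapping torus of a diffeomorphism $g$.

\subsection{A $\Pin^+$ invariant of mapping tori}

A \emph{twisted spin structure} on a compact oriented manifold $T$ consists of a real line bundle $\ell$, a trivialization of $\ell$ over $\del T$, and a spin structure on $TT\oplus2\ell$.

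Suppose that $\dim T=5$. Choose a generic section of $\ell$ that is positive on $\del T$. Its zero set $O$ is a closed 4-manifold with normal bundle $\ell|_O\cong\det TO$. So $TO\oplus3\det TO$ inherits a spin structure, which is the same thing as a $\Pin^+$ structure on $O$. Define
\[
\beta(T)=[O]\in\Omega_4^{\Pin^+}.
\]
By transversality, $\beta(T)$ is independent of the section. It is also invariant under bordisms that carry the structure and have $\ell$ trivialized along their side boundary. We use the fact, proved in \cite[\S5]{KT}, that
\[
\Omega_4^{\Pin^+}\cong\Z_{16}\quad\text{and}\quad[K3]=8 .
\]
Since $[S^2\times S^2]=0$, we also have $[G]=8$.

\begin{lem}\label{sum}
Let $H$ be $G$ or a connected sum of copies of $S^2\times S^2$. Let $T'$ be obtained from $T$ by replacing a tubular neighborhood $D^4\times S^1$ of an interior circle $c$ by $H^\circ\times S^1$. Twisted spin structures on $T$ correspond bijectively to those on $T'$, and
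\[
\beta(T')=\beta(T)+\langle w_1(\ell),c\rangle[H].
\]
\end{lem}

\begin{proof}
Since $H$ is simply-connected and spin, the data on $S^3\times S^1$ extend uniquely both over $D^4\times S^1$ and over $H^\circ\times S^1$. On these pieces, choose $\ell$ and its section to be pulled back from $S^1$. Each zero of the section on $S^1$ changes $O$ by a connected sum with $\pm H$, and $2[H]=0$.
\end{proof}

Let $\lambda$ be the tautological line bundle over $\RP^2$. The manifold $Q$ is the boundary of the disc bundle $J$ of $3\lambda$, and $TJ$ is stably isomorphic to $6\lambda$. In particular $J$ is orientable and $TQ\oplus2\lambda$ is spin. Hence $W$ has a twisted spin structure with $\ell$ non-trivial. We fix one.

\begin{lem}\label{product}
For either orientation of $W\times S^1$ and every twisted spin structure on it, $\beta(W\times S^1)=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{sum}, the two copies of $G$ make equal contributions, which cancel. So we may replace $W$ by $W_0\#Q$. If $\del W_0\neq\emptyset$, the trivialization of $\ell$ over the boundary extends over $W_0^\circ\times S^1$. We may then choose the section to have no zeros there, and replace $W_0^\circ$ by a ball.

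It remains to treat $Q\times S^1$. By the Thom isomorphism, $H^2(J\times S^1,Q\times S^1;\Z_2)=0$. So both the line bundle and the spin structure extend over $J\times S^1$, and $\beta(Q\times S^1)=0$.
\end{proof}

Let $U\subset W$ be a thin connected neighborhood of the union of $\del W$, a non-contractible loop in $Q^\circ$, and an arc joining them. In the closed case, take just the loop. We choose $U$ disjoint from the two copies of $G^\circ$. Let $\mathcal G$ be the group of diffeomorphisms of $W$ that fix $U$ pointwise.

\begin{lem}\label{hom}
Give $S^1$ the bounding spin structure. For $g\in\mathcal G$, the product structure on $U\times S^1$ extends uniquely to a twisted spin structure on $T_g$. The resulting map $\beta:\mathcal G\to\Z_{16}$, $g\mapsto\beta(T_g)$, is a homomorphism.
\end{lem}

\begin{proof}
Let $S$ be a circle or a pair of pants, with a spin structure, and let $T\to S$ be a flat bundle with fiber $W$ and monodromy in $\mathcal G$. It contains $U\times S$. Use $\Z_2$ coefficients. Since $U$ is connected and $\pi_1(U)\to\pi_1(W)$ is onto, $H^j(W,U)=0$ for $j\le1$. The Serre spectral sequence then shows that $H^1(T,U\times S)=0$ and that restriction to a fiber
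\[
H^2(T,U\times S)\to H^2(W,U)
\]
is injective.

The obstructions to extending first $\ell$ and then the spin structure from $U\times S$ to $T$ lie in $H^2(T,U\times S)$. They vanish on a fiber, so they vanish. The extensions are unique because $H^1(T,U\times S)=0$. Taking for $S$ a pair of pants in $S^2$, with the induced spin structure, gives a bordism from $T_g\sqcup T_h$ to $T_{gh}$.
\end{proof}

\subsection{Construction of the diffeomorphism}

Choose a ball $\Delta\subset(W_0\#Q)\setminus U$ containing the two disjoint balls $\Delta_1,\Delta_2$ along which the copies of $G$ are summed. Let $\widehat\Delta\cong(G\#G)^\circ$ be the corresponding region of $W$.

Move $\Delta_1$ once around a non-contractible loop that avoids $U\cup\Delta_2$, returning it pointwise to its original position. Isotopy extension gives a diffeomorphism of $W_0\#Q$ that fixes $U\cup\Delta_1\cup\Delta_2$ pointwise. It extends by the identity to an element $F\in\mathcal G$.

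\begin{lem}\label{drag}
$\beta(F)=8$.
\end{lem}

\begin{proof}
The mapping torus $T_F$ is obtained from $(W_0\#Q\#G)\times S^1$ as in Lemma~\ref{sum}, with $H=G$ and with $c$ the graph of the loop. This identification is the identity on $U\times S^1$. By uniqueness in Lemma~\ref{hom}, the structure on $T_F$ corresponds to the product structure. The product structure bounds, and its line bundle is non-trivial on $c$. Hence $\beta(F)=[G]=8$.
\end{proof}

\begin{lem}\label{relation}
There is a diffeomorphism $\phi$ of $W$, supported in $\widehat\Delta$, such that
\[
f=F\cdot(\phi F\phi^{-1})\cdot(\phi^2F\phi^{-2})
\]
is isotopic to the identity in $\Homeo(W,\del)$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the closed simply-connected topological 4-manifold whose intersection form is the sum of $-E_8$ and two hyperbolic planes. By Freedman's classification \cite{FQ}, $G$ is homeomorphic to $\Lambda\#\Lambda$. So we can identify $W$ with the topological manifold obtained from $W_0\#Q$ by replacing four disjoint balls $b_1,b_2\subset\Delta_1$ and $b_3,b_4\subset\Delta_2$ by copies of $\Lambda^\circ$. The identification is the identity outside the two copies of $G^\circ$.

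Let $\mathcal E$ be the space of unordered 4-tuples of disjoint smooth embeddings of $D^4$ in the interior of $W_0\#Q$. Isotopy extension along a loop in $\mathcal E$ gives a diffeomorphism of $W_0\#Q$ that permutes the four parametrized balls. Letting it permute the copies of $\Lambda^\circ$ accordingly defines a homomorphism
\[
\Pi:\pi_1(\mathcal E)\to\pi_0(\Homeo(W,\del)).
\]

Remembering only the centers of the balls maps $\pi_1(\mathcal E)$ onto the fundamental group of the unordered configuration space. The diagonals have codimension 4, so this group is $(\Z_2)^4\rtimes S_4$. Here the $j$th factor $\Z_2$ moves the $j$th point around a non-contractible loop, and $S_4$ comes from motions inside $\Delta$. The kernel of this map is generated by full rotations of the individual balls.

The image under $\Pi$ of such a rotation is a Dehn twist along $\del b_j$. It is supported in $\widehat\Delta$ and acts trivially on $H_2(\widehat\Delta)$, so it is trivial by Theorem~\ref{top}. Thus $\Pi$ descends to $(\Z_2)^4\rtimes S_4$. Moving $\Delta_1$ moves $b_1$ and $b_2$ together, so
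\[
[F]=\Pi(1,1,0,0).
\]

The class $\Pi((123))$ is represented by a homeomorphism supported in $\widehat\Delta$. Theorem~\ref{wall}, applied to $G\#G$, gives a diffeomorphism with the same action on $H_2(\widehat\Delta)$. After an isotopy it fixes a ball pointwise, so it defines a diffeomorphism $\phi$ of $W$ supported in $\widehat\Delta$. By Theorem~\ref{top}, $[\phi]=\Pi((123))$. Therefore
\[
[f]=\Pi\bigl((1,1,0,0)+(0,1,1,0)+(1,0,1,0)\bigr)=\Pi(0,0,0,0),
\]
which is the trivial class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Take $f$ as in Lemma~\ref{relation}, so that (i) holds. Both $F$ and $\phi$ lie in $\mathcal G$. By Lemmas~\ref{hom} and~\ref{drag},
\[
\beta(f)=3\beta(F)=8\ne0\in\Z_{16}.
\]

The mapping torus of a stabilization of a diffeomorphism $g$ is obtained from $T_g$ as in Lemma~\ref{sum}, with $[H]=0$. So the mapping torus of any stabilization of $f$ has a twisted spin structure with $\beta=8$. By Lemma~\ref{product}, the mapping torus of a stabilization of the identity has $\beta=0$ for every twisted spin structure. These mapping tori are therefore not diffeomorphic. Isotopic diffeomorphisms have diffeomorphic mapping tori, whether or not the isotopy fixes the boundary, and (ii) follows.
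\end{proof}

Both of our constructions depend on a non-trivial covering space of $W$, and they leave the following open.

\begin{ques}\label{q}
Does every closed connected oriented 3-manifold bound a simply-connected 4-manifold that admits an exotic diffeomorphism?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AKMRS} D. Auckly, H. J. Kim, P. Melvin, D. Ruberman and H. Schwartz, \emph{Isotopy of surfaces in 4-manifolds after a single stabilization}, Adv. Math. 341 (2019), 609--615.

\bibitem{AR} D. Auckly and D. Ruberman, \emph{Exotic families of embeddings}, arXiv:2501.12673.

\bibitem{BK} D. Baraglia and H. Konno, \emph{A gluing formula for families Seiberg--Witten invariants}, Geom. Topol. 24 (2020), 1381--1456.

\bibitem{Ba} S. Bauer, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. 155 (2004), 21--40.

\bibitem{CD} R. Charney and M. Davis, \emph{Strict hyperbolization}, Topology 34 (1995), 329--350.

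\bibitem{Ch} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. 24 (2000), 125--179.

\bibitem{Da} M. Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. 117 (1983), 293--324.

\bibitem{DHHRS} M. Davis, K. Hayden, J. Huang, D. Ruberman and N. Sunukjian, \emph{Exotic aspherical 4-manifolds}, arXiv:2411.19400.

\bibitem{DJ} M. Davis and T. Januszkiewicz, \emph{Hyperbolization of polyhedra}, J. Differential Geom. 34 (1991), 347--388.

\bibitem{DJW} M. Davis, T. Januszkiewicz and S. Weinberger, \emph{Relative hyperbolization and aspherical bordisms: an addendum to ``Hyperbolization of polyhedra''}, J. Differential Geom. 58 (2001), 535--541.

\bibitem{EMM} J. Etnyre, H. Min and A. Mukherjee, \emph{On 3-manifolds that are boundaries of exotic 4-manifolds}, arXiv:1901.07964.

\bibitem{FQ} M. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

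\bibitem{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Gr} M. Gromov, \emph{Hyperbolic groups}, Essays in group theory, Springer, 1987, 75--263.

\bibitem{IKMT} N. Iida, H. Konno, A. Mukherjee and M. Taniguchi, \emph{Diffeomorphisms of 4-manifolds with boundary and exotic embeddings}, Math. Ann. 391 (2025), 1845--1897; arXiv:2203.14878.

\bibitem{KOPR} D. Kasprowski, P. Orson, M. Powell and A. Ray, \emph{Stably exotic fillings of 3-manifolds}, arXiv:2608.23523.

\bibitem{KT} R. Kirby and L. Taylor, \emph{Pin structures on low-dimensional manifolds}, Geometry of low-dimensional manifolds 2, London Math. Soc. Lecture Note Ser. 151, 1990, 177--242.

\bibitem{Ko} H. Konno, \emph{Characteristic classes via 4-dimensional gauge theory}, Geom. Topol. 25 (2021), 711--773.

\bibitem{KLMM} H. Konno, J. Lin, A. Mukherjee and J. Mu\~noz-Ech\'aniz, \emph{Exotic diffeomorphisms on closed aspherical 4-manifolds}, arXiv:2610.21083.

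\bibitem{KMT} H. Konno, A. Mukherjee and M. Taniguchi, \emph{Exotic codimension-1 submanifolds in 4-manifolds and stabilizations}, arXiv:2210.05029.

\bibitem{KMoT} D. Kotschick, J. Morgan and C. Taubes, \emph{Four-manifolds without symplectic structures but with nontrivial Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 119--124.

\bibitem{Kr} M. Kreck, \emph{Some closed 4-manifolds with exotic differentiable structure}, Algebraic topology, Aarhus 1982, Lecture Notes in Math. 1051, Springer, 1984, 246--262.

\bibitem{KMPW} V. Krushkal, A. Mukherjee, M. Powell and T. Warren, \emph{Corks for exotic diffeomorphisms}, arXiv:2407.04696.

\bibitem{OP} P. Orson and M. Powell, \emph{Mapping class groups of simply connected 4-manifolds with boundary}, arXiv:2207.05986.

\bibitem{OPRW} P. Orson, M. Powell and O. Randal-Williams, \emph{Smoothing topological pseudo-isotopies of 4-manifolds}, arXiv:2507.16984.

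\bibitem{Pe} B. Perron, \emph{Pseudo-isotopies et isotopies en dimension quatre dans la cat\'egorie topologique}, Topology 25 (1986), 381--397.

\bibitem{Qu} F. Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. 24 (1986), 343--372; corrected in D. Gabai, D. Gay, D. Hartman, V. Krushkal and M. Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, arXiv:2311.11196.

\bibitem{Ru98} D. Ruberman, \emph{An obstruction to smooth isotopy in dimension 4}, Math. Res. Lett. 5 (1998), 743--758.

\bibitem{Ru01} D. Ruberman, \emph{Positive scalar curvature, diffeomorphisms and the Seiberg--Witten invariants}, Geom. Topol. 5 (2001), 895--924.

\bibitem{Wa} C. T. C. Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. 39 (1964), 131--140.

\bibitem{Ya} K. Yasui, \emph{Corks, exotic 4-manifolds and genus functions}, arXiv:2501.18584.

\end{thebibliography}

\end{document}
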